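\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}

\begin{document}

\title{Optimal play under a house limit need be\\ neither simple nor bold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gambler tries to raise a fortune $f\in(0,1)$ to $1$ through even-money
bets, each won with probability $w<1/2$, in a house that accepts no stake
above $\ell$. Bold play is optimal when $1/\ell$ is an integer, and
Schweinsberg showed that it can be improved when $\ell$ is irrational. We ask
what takes its place. We prove that, for every irrational $\ell<1/2$ and
every $w<1/2$, no optimal strategy is made of finitely many convex or concave
pieces. In particular, none is piecewise linear, piecewise analytic, or given
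by a finite formula in algebraic operations, exponentials and logarithms. We
also show, for every $w<1/2$, that a gambler who is allowed to stake a third
of the goal can be forced to stake an arbitrarily small amount. In the other
direction, for every limit, the bold stake is optimal within $\ell$ of ruin
or of the goal, and at every fortune whose distance from either is a multiple
of $\ell$.
\end{abstract}

\section{Introduction and background}

In the game of red-and-black, a gambler holding a fortune $f\in(0,1)$ places
bets until the fortune is $0$ or $1$. A bet of $s$ leads to $f+s$ with
probability $w$ and to $f-s$ otherwise, and the aim is to finish at $1$ with
the largest possible probability. We assume throughout that $0<w<1/2$.
Dubins and Savage \cite{dusa} proved that the gambler cannot do better than
to stake $\min\{f,1-f\}$ every time. Their solution has two memorable
features. It is given by a simple formula, and it tells the gambler to bet as
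much as is useful. An account of the surrounding theory can be found in
\cite{masu}.

Now let the house refuse stakes above a limit $\ell\in(0,1/2)$. The bold
stake becomes $\min\{\ell,f,1-f\}$. Wilkins \cite{wilk} proved that bold play
is still optimal if $1/\ell$ is an integer, and Chen \cite{chen} extended
this to discounted payoffs. Pestien and Sudderth \cite{pesu} treated
restricted gamblers in continuous time.

For other limits, the known results concern the failure of bold play. Heath,
Pruitt, and Sudderth \cite{hps} showed that it fails for small $w$ if
$1/\ell>3$ is not an integer, and also if $\ell\in(1/3,1/2)$ is irrational.
Schweinsberg \cite{schw} showed that it fails for all $w$ when $\ell$ is
irrational. Chen, Chung, Hsiau, and Yao \cite{cchy} obtained results of this
kind for rational limits, and conjectured that bold play fails whenever
$1/\ell$ is not an integer.

These results do not say how the gambler should play. The improvements in
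\cite{hps} and \cite{schw} shave a little off a single bold stake, so one
might hope that bold play can be repaired by finitely many corrections, or at
least that a large stake is always among the best. The purpose of this paper
is to show that both hopes are false, and to identify fortunes at which the
bold stake is nevertheless correct. A negative result in a similar spirit was
recently found by Guilmant, Luca, Mayr, Ouaknine, and Worrell \cite{glmow},
who showed by different methods that optimal strategies in solvency games
need not be eventually periodic.

To state our results, let $U(f)$ be the supremum, over all strategies that
respect the limit, of the probability of reaching $1$ from $f$. A stake $s$
is \emph{legal} at $f$ if $0<s\le\min\{\ell,f,1-f\}$. A legal stake is
\emph{optimal} at $f$ if
$$U(f)=wU(f+s)+(1-w)U(f-s).$$
If the strategy of always staking $s(f)$ at $f$ is optimal from every initial
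fortune, then $s(f)$ is an optimal stake at each $f\in(0,1)$. Our main result
is the following.

\begin{Theo}\label{main}
Suppose $w<1/2$ and $\ell$ is irrational. Let $\delta>0$, and let $s$ be any
convex or concave function on $(\ell,\ell+\delta)$. Then there is an
$f\in(\ell,\ell+\delta)$ at which $s(f)$ is not an optimal stake.
\end{Theo}

The constant function $s=\ell$ gives Schweinsberg's theorem. More generally,
Theorem \ref{main} rules out every piecewise linear or piecewise polynomial
strategy with finitely many pieces, whatever its coefficients and whether or
not it has jumps. It rules out strategies that are analytic on the closures
of finitely many pieces. It also rules out every strategy built from $f$ and
real constants by finitely many algebraic operations, exponentials,
logarithms and distinctions of cases. Indeed, such a function is definable in
an o-minimal structure \cite{wilkie}, so it has a monotone derivative on some
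interval $(\ell,\ell+\delta)$; see \cite{vdd}.

Our second result shows that a limit can make it necessary to bet timidly,
even though the game is subfair.

\begin{Theo}\label{timid}
Suppose $w<1/2$ and $0<\eta<1/3$. Then there exist $\ell\in(1/3,1/2)$ and
$f\in(\ell,1-\ell)$ such that
$$U(f)>\max_{\eta\le s\le\ell}\,\big\{wU(f+s)+(1-w)U(f-s)\big\}.$$
\end{Theo}

At this fortune the bold stake exceeds $1/3$, yet every strategy that comes
close enough to the value $U(f)$ begins with a stake below $\eta$. Our third
result is positive, and holds for all limits.

\begin{Theo}\label{bold}
Suppose $w<1/2$ and $0<\ell<1/2$.
\begin{enumerate}
\item The bold stake is optimal at every $f\in(0,\ell]\cup[1-\ell,1)$.
\item Suppose $1/\ell$ is not an integer. If $f\in[\ell,1-\ell]$ and either
$f$ or $1-f$ is an integer multiple of $\ell$, then $\ell$ is the unique
optimal stake at $f$.
\end{enumerate}
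\end{Theo}

We do not obtain a complete description of optimal play. In particular, we do
not decide whether an optimal strategy always exists, or whether some
rational limit with $1/\ell$ not an integer admits a piecewise linear one.
The limits constructed for Theorem \ref{timid} depend on $\eta$ and are close
to $1/2$.

The main difficulty is that there is no formula for $U$, and no known Markov
chain whose absorption probability it is. We work instead with maximum
principles. Theorem \ref{bold} is proved first, in section 2, because the
other two results depend on it. We prove Theorem \ref{main} in section 3 and
Theorem \ref{timid} in section 4.

\section{Proof of Theorem \ref{bold}}

From now on we measure money in units of the limit. Thus the limit is $1$,
the goal is $a=1/\ell>2$, and $U$ is a function on $[0,a]$. We write
$$a=n+\theta,\quad n=\lfloor a\rfloor,\qquad p=w,\quad q=1-w,\quad
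\rho=q/p>1.$$
The proof rests on a study of the function
$$\Psi(y)=U(y+1)-\rho U(y),\qquad 0\le y\le a-1.$$
Let $m$ and $M$ denote its infimum and supremum.

\begin{Prop}\label{prop2}
The following hold.
\begin{enumerate}
\item $U(x)=pU(2x)$ for $0\le x\le1$, and $U(x)=p+qU(2x-a)$ for
$a-1\le x\le a$.
\item $\Psi(k)=m$ and $\Psi(k+\theta)=M$ for $k=0,\dots,n-1$.
\item If $\theta>0$, then $\Psi<M$ on $[k,k+\theta)$ and $\Psi>m$ on
$(k,k+\theta]$ for $k=0,\dots,n-1$.
\end{enumerate}
\end{Prop}

We collect some general tools in subsection 2.1, prove the proposition in
subsections 2.2 and 2.3, and deduce Theorem \ref{bold} in subsection 2.4.

\subsection{Excessive functions}

Call a function $V$ \emph{excessive} on an interval $I$ if
$V(x)\ge pV(x+s)+qV(x-s)$ whenever $0\le s\le1$ and $x\pm s\in I$.
Nondecreasing affine functions are excessive, as are translates and positive
linear combinations of excessive functions. By chapter 2 of \cite{dusa}, $U$
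is the smallest nonnegative excessive function on $[0,a]$ that equals $1$ at
$a$. It is nondecreasing, since a richer gambler can imitate a poorer one.
Put
$$\sigma(x,s)=U(x)-pU(x+s)-qU(x-s),$$
so that $\sigma\ge0$, and a legal stake $s$ is optimal at $x$ exactly when
$\sigma(x,s)=0$. Also put
$$\mu[x,y]=U(y)-U(x),\qquad \bar U(h)=1-U(a-h).$$

Let $Q$ be the value function of red-and-black on $[0,1]$ with no limit, and
let $\bar Q(t)=1-Q(1-t)$. By chapter 5 of \cite{dusa}, $Q$ is continuous,
strictly increasing and excessive, and
$$Q(t/2)=pQ(t),\qquad \bar Q(t/2)=q\bar Q(t).$$
As the game is subfair, $Q(t)<t<\bar Q(t)$ on $(0,1)$. Define
$\gamma<1<\nu$ by $q=2^{-\gamma}$ and $p=2^{-\nu}$. Then
\begin{equation}\label{power}
pt^\nu\le Q(t)\le t^\nu/p,\qquad qt^\gamma\le\bar Q(t)\le t^\gamma/q.
\end{equation}
If $0\le v\le u$ and $u+v\le1$, excessivity at $(u+v)/2$ and at $1-(u+v)/2$
gives
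\begin{equation}\label{Qadd}
Q(u+v)\ge Q(u)+\rho Q(v),\qquad \bar Q(u+v)\le\bar Q(u)+\rho^{-1}\bar Q(v).
\end{equation}
Bold play between $0$ and $\xi$ gives $Q(\xi\zeta)\ge Q(\xi)Q(\zeta)$, and
bold play between $1-\xi$ and $1$ gives
$\bar Q(\xi\zeta)\le\bar Q(\xi)\bar Q(\zeta)$. These are cases of the casino
inequality of \cite{dusa}. Apply them with $1-\zeta$ in place of $\zeta$, and
use (\ref{Qadd}) to split $\xi$ as $\xi\zeta+\xi(1-\zeta)$. We get, for
$\xi,\zeta\in[0,1]$,
\begin{equation}\label{Qmult}
Q(\xi\zeta)\le Q(\xi)\bar Q(\zeta),\qquad
\bar Q(\xi\zeta)\ge\bar Q(\xi)Q(\zeta),
\end{equation}
and both inequalities are strict if $\xi>0$ and $0<\zeta<1$.

Removing the limit can only help, so $U(h)\le Q(h/a)$ and
$\bar U(h)\ge\bar Q(h/a)$. On an interval $[x,y]$ of length $d\le2$, bold
play between the endpoints respects the limit. Hence, for $0\le h\le d$,
\begin{equation}\label{chord}
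\mu[x,x+h]\ge Q(h/d)\,\mu[x,y],\qquad \mu[y-h,y]\le\bar Q(h/d)\,\mu[x,y].
\end{equation}

\begin{Lemma}\label{incr}
If $0\le x\le x+h\le a$, then $U(h)\le\mu[x,x+h]\le\bar U(h)$.
\end{Lemma}

\begin{proof}
We may assume $h>0$. If $d=a-x\le2$, then (\ref{chord}) and (\ref{Qmult})
give
$$\mu[x,x+h]\ge Q(h/d)\bar Q(d/a)\ge Q(h/a)\ge U(h).$$
Likewise, if $d=x+h\le2$, then
$\mu[x,x+h]\le\bar Q(h/d)Q(d/a)\le\bar U(h)$.

Extend $U$ to a function $\hat U$ on $[0,2a]$ by $\hat U(a+z)=1+U(z)$. We
claim that $\hat U$ is excessive. Only bets that straddle $a$ need to be
checked. If $x\le a<x+s$, put $z=x+s-a$. Since $x-s\ge a-2$, the first case
above gives
$$U(x)\ge p+qU(x-s+z)\ge p+qU(z)+qU(x-s)\ge p\hat U(x+s)+q\hat U(x-s).$$
If $x=a+y$ with $0<y<s$, the second case gives
$$\hat U(x)\ge1+pU(2y)\ge1+pU(y+s)-p\bar U(s-y)
\ge p\hat U(x+s)+q\hat U(x-s).$$
This proves the claim. For fixed $x\in[0,a]$, the function
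$h\mapsto\hat U(x+h)-U(x)$ is therefore nonnegative and excessive on $[0,a]$,
and it equals $1$ at $a$. So $\hat U(x+h)\ge U(x)+U(h)$, which gives the
lower bound. Replacing $(x,h)$ by $(x+h,a-h)$ gives the upper bound.
\end{proof}

With (\ref{power}) and (\ref{chord}), the lemma shows that, for some $c>0$,
\begin{equation}\label{holder}
ch^\nu\le\mu[x,x+h]\le h^\gamma\qquad(h\le2).
\end{equation}
In particular, $U$ is continuous and strictly increasing.

The legal stakes at $x$ do not form a compact set, so it is not clear that
one of them is optimal. The next two lemmas deal with this.

\begin{Lemma}\label{compare}
Let $I=[x-2\delta,x+2\delta]\subset(0,a)$ and $J\subset[x-\delta,x+\delta]$.
Let $V\ge0$ be excessive on $I$, with $V\ge U$ on $I\setminus J$. Suppose
that $U(y)-\sigma(y,s)\le V(y)$ for all $y\in J$ and all legal stakes
$s>\delta$. Then $V\ge U$ on $J$.
\end{Lemma}

\begin{proof}
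Let $W=\min\{U,V\}$ on $J$ and $W=U$ elsewhere. Then $W\le U$ everywhere and
$W\le V$ on $I$. So $pW(y+s)+qW(y-s)$ is always at most $U(y)$, and it is at
most $V(y)$ when $y\in J$, whether $s\le\delta$ or $s>\delta$. Thus $W$ is
excessive, and $W\ge U$.
\end{proof}

\begin{Lemma}\label{touch}
Let $0<x<a$. Suppose that, in a neighborhood of $x$, the function $V$ is
continuous and excessive and $V\ge U$. Suppose also that $V(x)=U(x)$, and
that $V>U$ at all nearby points on one side of $x$. Then there is an optimal
stake at $x$.
\end{Lemma}

\begin{proof}
Suppose not, and fix a small $\delta$. By compactness there is an
$\eta\in(0,\delta)$ such that $\sigma(y,s)\ge\eta$ for all
$y\in J=[x-\eta,x+\eta]$ and all legal $s\ge\delta$. If $V>U$ on the left of
$x$, put $V_\epsilon(y)=V(y)+\epsilon(y-x-\eta)$. If $V>U$ on the right, put
$V_\epsilon=(1-\epsilon)V+\epsilon U(x-\eta)$. For small $\epsilon>0$, we
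have $V_\epsilon\ge U$ on $I\setminus J$ and
$V_\epsilon\ge\max\{0,U-\eta\}$ on $J$. Since $V_\epsilon(x)<U(x)$, this
contradicts Lemma \ref{compare}.
\end{proof}

We will use one symmetry. Replace $x$ by $a-x$, exchange $U$ with $\bar U$,
exchange $Q$ with $\bar Q$, and exchange $p$ with $q$. This reverses the
inequality defining excessivity. It also exchanges the two halves of
(\ref{Qmult}), of (\ref{chord}) and of Lemma \ref{incr}, while Lemma
\ref{touch} allows either side. We say that a statement follows \emph{by
reflection} if its proof is obtained from a given one by these substitutions,
with the inequalities between function values reversed.

\subsection{Proof of part 1 of Proposition \ref{prop2}}

On the triangle $0\le v\le u\le a-v$, define
$$E(u,v)=qU(2v)-U(u+v)+U(u),\qquad
\bar E(u,v)=\bar U(u+v)-\bar U(u)-p\bar U(2v).$$
Then $E(v,v)=U(v)-pU(2v)$ and $\bar E(v,v)=q\bar U(2v)-\bar U(v)$. Both are
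nonnegative for $v\le1$ by excessivity, so it suffices to show that
$E\le0$ and $\bar E\le0$.

Suppose that the larger of their maxima is $K>0$. Among the points where $E$
or $\bar E$ equals $K$, choose $(u,v)$ with $v$ as small as possible, and then
with $u$ as large as possible. By reflection, we may assume $E(u,v)=K$. Note
that $v>0$. Also $v<a/2$, because $E(a/2,a/2)=U(a/2)-p\le0$. Hence
$U(2v)<\bar U(2v)$, and
$$E(a-v,v)=qU(2v)-\bar U(v)<\bar E(v,v)\le K.$$
It follows that $u<a-v$.

By Lemma \ref{touch}, there is an optimal stake $r$ at $u$. Indeed, if $u=v$
we take $V(y)=pU(2y)+K$, which exceeds $U$ on the left of $u$. If $u>v$ we
take $V(y)=U(y+v)-qU(2v)+K$, which exceeds $U$ on the right. Put $z=u-r$ and
$h=a-u-r$. There are three cases.

If $\min\{z,h\}\ge v$, then staking $r$ at $u+v$ shows that
$K\le pE(u+r,v)+qE(u-r,v)$. This contradicts the choice of $u$.

If $z<v$ and $z\le h$, then $2u\le a$ and $u-v<r$. Staking $u-v$ at $u+v$
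gives $U(u+v)\ge pU(2u)+qU(2v)$. Therefore
$$K\le U(u)-pU(2u)=pE(u+r,z)+qE(z,z),$$
where the equality uses the optimality of $r$. This contradicts the choice of
$v$.

If $h<v$ and $h<z$, then $2u>a$ and $a-u-v<r$. Staking $a-u-v$ at $u+v$ and
using Lemma \ref{incr} gives
$$U(u+v)\ge p+qU(2u+2v-a)\ge p+qU(2u-a)+qU(2v).$$
Since $2u-a=z-h$, we get
$$K\le U(u)-p-qU(z-h)=q\mu[z-h,z]-p\bar U(h)=q\bar E(a-z,h)+p\bar E(h,h).$$
This again contradicts the choice of $v$, and the proof is complete.

\subsection{Proof of parts 2 and 3 of Proposition \ref{prop2}}

For $0\le y\le a-1$ and $0\le s\le1$, define
$$\Xi(y,s)=U(y+s)+U(y+1-s)-U(y)/p.$$
Expanding the definitions gives
\begin{align}
\Psi(y)&=\sigma(y+1,s)+p\Psi(y+s)+q\,\Xi(y,s)
&&\mbox{if }y+s\le a-1,\label{id1}\\
\Xi(y,s)&=\Psi(y-s)-\sigma(y,s)/p&&\mbox{if }s\le y.\label{id2}
\end{align}
The useful feature of $\Xi$ is that $\Xi(y,s)=\Xi(y,1-s)$. It means that a
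stake of $s$ at $y+1$ can be compared with a stake of either $s$ or $1-s$ at
$y$. In particular $\Xi(y,1)=\Psi(y)$, so
\begin{equation}\label{period}
\Psi(y)-\Psi(y+1)=\sigma(y+1,1)/p\ge0\qquad(0\le y\le a-2).
\end{equation}

\begin{Lemma}\label{Xi}
We have $\Xi(y,s)\le M$, and the inequality is strict if $y<\min\{s,1-s\}$.
\end{Lemma}

\begin{proof}
We may assume $s\le1/2$. If $s\le y$, use (\ref{id2}). Suppose $y<s$. By
part 1 of the proposition,
\begin{equation}\label{rec}
U(t)=pU(2t)\ \mbox{ on }[0,\tfrac12],\qquad
U(t)=p\Psi(2t-1)+qU(2t-1)\ \mbox{ on }[\tfrac12,1].
\end{equation}
The function $MQ$ satisfies the same equations with $\Psi$ replaced by $M$.
So the maximum of $(U-MQ)_+$ on $[0,1]$ is at most $q$ times itself, and
$U\le MQ$ there. Put $u=y+s\in(0,1)$ and $h=s-y\in(0,u]$. By (\ref{chord})
and the strict form of (\ref{Qmult}),
$$\Xi(y,s)=\mu[u-h,u]+U(1-h)\le M\bar Q(h/u)Q(u)+M(1-\bar Q(h))<M.\qedhere$$
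\end{proof}

\noindent{\it Proof of part 2.}
Let $y$ be the largest point at which $\Psi=M$, and suppose $y<a-1$. Then
there is an optimal stake $s$ at $y+1$. For $y=0$ this follows from part 1.
For $y>0$ it follows from Lemma \ref{touch}, applied to
\begin{equation}\label{barrier}
V(x)=\rho U(x-1)+M=U(x)+M-\Psi(x-1).
\end{equation}
Now (\ref{id1}) and Lemma \ref{Xi} give $\Psi(y+s)=M$, a contradiction. Hence
$\Psi(a-1)=M$, and (\ref{period}) gives $\Psi(k+\theta)=M$ for all $k$. The
reflection of $\Psi$ is
$$\bar U(y+1)-\rho^{-1}\bar U(y)=1-\rho^{-1}+\rho^{-1}\Psi(a-1-y),$$
so $\Psi(k)=m$ follows by reflection.

\begin{Lemma}\label{descent}
Suppose $\Psi(y)=M$ and $s$ is optimal at $y+1$. Then $\Psi(y+s)=M$, and
$\Xi(y-j,s)=M$ for all integers $j\in[0,y]$.
\end{Lemma}

\begin{proof}
By (\ref{id1}) and Lemma \ref{Xi}, $\Psi(y+s)=\Xi(y,s)=M$. If $y\ge1$, then
$s$ is optimal at $y$ by (\ref{id2}), and $\Psi(y-1)=M$ by (\ref{period}). So
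the argument can be repeated with $y-1$.
\end{proof}

\noindent{\it Proof of part 3.}
We first check that $m<M$. If $\Psi$ were constant, (\ref{rec}) would give
$U=MQ$ on $[0,1]$, and translation by $1$ would multiply the increments of
$U$ by $\rho$. The stake $\theta$ is optimal at $n$ by part 1, so
$p\rho^nQ(\theta)=q\rho^{n-1}\bar Q(\theta)$. This is false, because
$Q(\theta)<\bar Q(\theta)$.

Suppose $\Psi$ takes the value $M$ in some interval $[k,k+\theta)$. Take the
largest such $k$, and the smallest $y=k+t$ in this interval with $\Psi(y)=M$.
Since $\Psi(k)=m$, we have $t>0$. By Lemma \ref{touch} and (\ref{barrier}),
there is an optimal stake $s$ at $y+1$. By Lemma \ref{descent},
$\Psi(y+s)=M$. As $y+s<k+1+\theta$, the choice of $k$ forces $t+s<1$. If
$s\le t$, then $\Xi(y,s)\le\Psi(y-s)<M$ by the choice of $y$, contrary to
Lemma \ref{descent}. So $t<\min\{s,1-s\}$. But then $\Xi(t,s)<M$ by Lemma
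\ref{Xi}, which also contradicts Lemma \ref{descent}. Thus $\Psi<M$ on each
$[k,k+\theta)$, and the assertion about $m$ follows by reflection.

\subsection{Obtaining Theorem \ref{bold} from Proposition \ref{prop2}}

Part 1 of the theorem restates part 1 of the proposition. Let $\theta>0$ and
$1\le k\le n-1$. By (\ref{period}) and part 2 of the proposition, the stake
$1$ is optimal at $k+\theta$. Suppose some $s\in(0,1)$ is optimal there too,
and put $r=\min\{s,1-s\}$. Lemma \ref{descent} gives $\Xi(\theta,r)=M$. If
$r>\theta$, this contradicts Lemma \ref{Xi}. If $r\le\theta$, it contradicts
$\Xi(\theta,r)\le\Psi(\theta-r)<M$. So the optimal stake at $k+\theta$ is
unique. The statement for the fortunes $1,\dots,n-1$ follows by reflection.

\section{Proof of Theorem \ref{main}}

In this section $a$ is irrational. Write
$$L_x(h)=\mu[x-h,x],\qquad R_x(h)=\mu[x,x+h].$$
For small $h$, excessivity gives
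\begin{equation}\label{double}
L_x(h)\le qL_x(2h),\qquad R_x(h)\ge pR_x(2h),\qquad R_x(h)\le\rho L_x(h).
\end{equation}
Therefore the limits
$$\kappa(x)=\lim_{k\to\infty}q^{-k}L_x(2^{-k})\quad(x>0),\qquad
\lambda(x)=\lim_{k\to\infty}p^{-k}R_x(2^{-k})\quad(x<a)$$
exist by monotonicity. By (\ref{holder}), $\kappa\le1$ and $\lambda$ is
bounded away from zero. We call $x$ \emph{steep} if $\kappa(x)>0$, and
\emph{flat} if $\lambda(x)<\infty$. Thus a small shortfall is as costly as it
can be at a steep fortune, and a small surplus is worth as little as it can
be at a flat one. Note that $a$ is steep and $0$ is flat.

\begin{Prop}\label{prop3}
Suppose $a$ is irrational.
\begin{enumerate}
\item The fortunes $y_k=2^{-k}(1+\theta)$, $k\ge0$, are steep.
\item Every steep fortune has the form $\alpha a+\beta$, where $\alpha$ and
$\beta$ are rational and $\beta\le0$.
\item The fortune $1$ is not flat.
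\end{enumerate}
\end{Prop}

The idea of sorting fortunes by whether the increments on their left have
order $h^\gamma$, and of separating the two kinds arithmetically, is due to
Schweinsberg \cite{schw}. He carried it out for the success probability of
bold play by a coupling argument. Here it must be carried out for $U$.

To see how the proposition is used, consider a gambler whose fortune is just
above $1$. A large stake leads to a fortune near $0$ or near $2$. Steep
fortunes accumulate at $0$, and a regular strategy would need matching steep
fortunes near $2$, which turn out not to be available. A regular strategy
with small stakes would instead make $1$ flat.

\subsection{Steep and flat fortunes}

By (\ref{power}) and (\ref{chord}), for all $h\le1$ for which the left-hand
sides are defined,
\begin{equation}\label{allscales}
L_x(h)\ge q\kappa(x)h^\gamma,\qquad R_x(h)\le\lambda(x)h^\nu/p.
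\end{equation}
If $x$ is not steep, then $L_x(h)=o(h^\gamma)$ as $h\downarrow0$. If $x$ is
not flat, then $R_x(h)/h^\nu\to\infty$.

\begin{Lemma}\label{otherside}
As $h\downarrow0$, we have $R_x(h)=o(h^\gamma)$ for every $x\in[0,a)$, and
$L_x(h)/h^\nu\to\infty$ for every $x\in(0,a]$.
\end{Lemma}

\begin{proof}
The endpoints are covered by $U(h)\le h/a\le\bar U(h)$, so let $0<x<a$. By
the last inequality in (\ref{double}), we need only prove the first claim for
steep $x$ and the second for flat $x$.

Let $x$ be steep. By (\ref{double}), $c(t)=\lim_kq^{-k}L_x(2^{-k}t)$ exists
for all $t>0$, and $c(t/2)=qc(t)$. The inequality
$\sigma(x-h,h+\delta)\ge0$ reads
$$pR_x(\delta)\le qL_x(2h+\delta)-L_x(h).$$
Take $h=2^{-k-1}t$ and $\delta=2^{-k-i}$, and let $k\to\infty$. This gives
$$pq^i\limsup_kq^{-k}R_x(2^{-k})\le q\big(c(t+2^{-i})-c(t)\big).$$
For some $t\in[1,2]$, the right-hand side is at most $2^{-i}c(2)$. Since
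$2q>1$ and $i$ is arbitrary, the upper limit is zero.

Let $x$ be flat, and now put $c(t)=\lim_kp^{-k}R_x(2^{-k}t)\in(0,\infty)$, so
that $c(t/2)=pc(t)$. In the same way, $\sigma(x+h,h+\delta)\ge0$ gives
$$qp^i\liminf_kp^{-k}L_x(2^{-k})\ge p\big(c(t+2^{-i})-c(t)\big).$$
For some $t\in[1,2]$, the right-hand side is at least $2^{-i}pq\,c(2)$. Since
$2p<1$, the lower limit is infinite.
\end{proof}

\begin{Lemma}\label{exists}
If $x\in(0,a)$ is steep or flat, then there is an optimal stake at $x$.
\end{Lemma}

\begin{proof}
By (\ref{allscales}) and Lemma \ref{otherside}, there is a $\delta_0>0$ such
that $R_x(4h)\le L_x(h)/40$ for $h\le\delta_0$. Suppose no stake is optimal
at $x$. For small $\eta>0$, put $\Lambda=L_x(\eta)$ and
$$V(y)=U(x)+\frac{\Lambda}{20\eta}\Big(y-x-\frac\eta2\Big).$$
We check the hypotheses of Lemma \ref{compare} with $\delta=2\eta$ and
$J=[x-\eta,x+\eta]$. On $I$ we have $V\ge U(x)-\Lambda/4$, so $V\ge U$ to the
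left of $J$. To the right of $J$ we have $V\ge U(x)+\Lambda/40\ge U$. If
$y\in J$ and $2\eta<s\le\delta_0$, then
$$pU(y+s)+qU(y-s)\le U(x)+pR_x(2s)-qL_x(s/2)\le U(x)-\Lambda/4\le V(y).$$
Finally, for $s\ge\delta_0$ and $y$ near $x$, $\sigma(y,s)$ is bounded away
from zero, whereas $\max_J|V-U|\to0$ as $\eta\to0$. So the lemma applies for
small $\eta$, and gives the false inequality $V(x)\ge U(x)$.
\end{proof}

\subsection{Proof of part 1 of Proposition \ref{prop3}}

Since $U(y)=pU(2y)$ on $[0,1]$, it is enough to show that $1+\theta$ is
steep. If it is not, there is a fortune $x=k+\theta$, with $1\le k\le n-1$,
such that $x+1$ is steep and $x$ is not. By Theorem \ref{bold}, $1$ is the
unique optimal stake at $x$. So for small $h,\epsilon\ge0$,
$$\sigma(x-h,1-\epsilon)\ge pL_{x+1}(h+\epsilon)-qR_{x-1}(\epsilon)-L_x(h).$$
The first term on the right is at least a positive multiple of
$(h+\epsilon)^\gamma$, and the other two are $o((h+\epsilon)^\gamma)$. Hence
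there are $c>0$ and $\delta\in(0,\theta/2)$ such that
$\sigma(x-h,s)\ge ch^\gamma$ for $0\le h\le\delta$ and $1-\delta\le s\le1$.
The stakes in $[\delta,1-\delta]$ are not optimal at $x$. So, by compactness,
there is an $\eta\in(0,\delta)$ such that
$$\sigma(x-h,s)\ge ch^\gamma\qquad(0\le h\le\eta,\ \delta\le s\le1).$$

The function $y\mapsto-(x-y)_+^\gamma$ is excessive. Indeed, the inequality
$p(h-s)_+^\gamma+q(h+s)^\gamma\ge h^\gamma$ is an equality at $s=0$ and
$s=h$, holds between them by concavity, and is clear for $s>h$. Let $V$ be
the function (\ref{barrier}). Then $V\ge U$, $V(x)=U(x)$, and $V>U$ on
$[k,x)$ by Proposition \ref{prop2}. After decreasing $c$, we may therefore
apply Lemma \ref{compare} to $V(y)-c(x-y)_+^\gamma$ with $J=[x-\eta,x]$. For
$h\le\eta$, it gives
$$U(x-h)\le V(x-h)-ch^\gamma\le U(x)-ch^\gamma.$$
So $x$ is steep, a contradiction.

\subsection{Proof of parts 2 and 3 of Proposition \ref{prop3}}

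Let $s$ be an optimal stake at $x$. Using the stake $s-h$ at $x-h$ and at
$x+h$, we get $L_x(h)\le pL_{x+s}(2h)$ and $R_x(h)\ge qR_{x-s}(2h)$. Hence
\begin{equation}\label{pass1}
\kappa(x+s)\ge\rho\,\kappa(x),\qquad\lambda(x-s)\le\lambda(x)/\rho.
\end{equation}
Using instead the stake $s+h$, when it is legal, we get
\begin{equation}\label{pass2}
\kappa(x-s)\ge\kappa(x)\mbox{ if }s<\min\{1,x\},\qquad
\lambda(x+s)\le\lambda(x)\mbox{ if }s<\min\{1,a-x\}.
\end{equation}

At each steep $x<a$, fix an optimal stake $s$, as Lemma \ref{exists} allows.
Declare $x+s$ to be a child of $x$, and declare $x-s$ to be a second child if
$s<\min\{1,x\}$. Children are steep, so each steep fortune is the root of a
tree all of whose leaves are $a$. We claim that this tree is finite.
Otherwise it has an infinite branch. By (\ref{pass1}), (\ref{pass2}) and the
bound $\kappa\le1$, the branch has only finitely many upward steps. So it
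ends in a strictly decreasing sequence $x_i\downarrow x$, with $\kappa(x_i)$
bounded away from zero. By (\ref{allscales}),
$$R_x(x_i-x)=L_{x_i}(x_i-x)\ge c(x_i-x)^\gamma$$
for large $i$, which contradicts Lemma \ref{otherside}.

At each node other than a leaf, either $x=(x+s)-1$, or $x=(x+s)/2$, or $x$ is
the average of its two children. These operations preserve the set of numbers
$\alpha a+\beta$ with $\alpha,\beta$ rational and $\beta\le0$. Part 2 follows
by induction from the leaves.

For flat $x>0$, we take $x-s$ as a child, together with $x+s$ if
$s<\min\{1,a-x\}$. Now the leaves are $0$. Since $\lambda$ is bounded away
from zero, an infinite branch would end in a strictly increasing sequence
$x_i\uparrow x$ with $\lambda(x_i)$ bounded. Then
$L_x(x-x_i)\le C(x-x_i)^\nu$, again contradicting Lemma \ref{otherside}. At
each node other than a leaf, $x$ equals $(x-s)+1$, or $((x-s)+a)/2$, or the
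average of its children. Therefore every flat fortune has the form
$\alpha a+\beta$ with $\alpha,\beta$ rational and $\alpha\ge0$.

The stake $1$ is optimal at $1,\dots,n-1$, so
\begin{equation}\label{Rk}
R_k(h)\ge pR_{k+1}(h)\qquad(1\le k\le n-1,\ 0\le h\le\theta).
\end{equation}
Also $R_n(h)=qR_{2n-a}(2h)$, by part 1 of Proposition \ref{prop2}. If $1$
were flat, then $2n-a$ would be flat too. Since $a$ is irrational, this is
impossible, and part 3 is proved.

\subsection{Obtaining Theorem \ref{main} from Proposition \ref{prop3}}

Suppose that $s(t)$ is an optimal stake at $1+t$ for all $t\in(0,\delta)$,
and that $s$ is convex or concave. The one-sided derivatives of $s$ are
finite and monotone. After decreasing $\delta$, we may assume, for each
$c\in\{-1,0,1\}$, that they all exceed $c$, or all equal $c$, or are all less
than $c$. The limit $s(0+)$ exists, and $\sigma(1,s(0+))=0$ by continuity. By
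Theorem \ref{bold}, it is $1$ or $0$.

\medskip\noindent{\it Case 1: $s(0+)=1$.}
Here either $s\equiv1$, or $s$ is strictly decreasing and $s<1$. Let
$u(t)=1+t-s(t)$ and $v(t)=1+t+s(t)$ be the two outcomes of the bet. Then
$u(0+)=0$, $v(0+)=2$, and the one-sided derivatives of $u$ are at least $1$.
Fix a large $k$, write $y=y_k$, choose $t^*$ with $u(t^*)=y$, and put
$z=v(t^*)$.

We claim that $z$ is steep. For small $h>0$, let $t=t^*-h$ and $h_0=y-u(t)$,
so that $h_0$ is of order $h$. Lowering the stake at $1+t$ by $h_0$ cannot be
an improvement. So, for some constant $C$,
$$qL_y(h_0)\le p\mu[v(t)-h_0,v(t)]\le pL_z(Ch)+pR_z(Ch).$$
As $y$ is steep and $R_z(Ch)=o(h^\gamma)$, the claim follows.

If $s\equiv1$, then $z=2+y=2^{-k}a+2-2^{-k}(n-1)$. If $v$ is constant, then
$z=2$. For large $k$, both contradict part 2 of Proposition \ref{prop3}. So
$s<1$, and the one-sided derivatives of $v$ are all negative or all positive.

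Suppose they are negative. Let $t=t^*+h$ and $h_1=z-v(t)$, which is positive
and of order $h$. The stake $s(t^*)-h$ at $1+t$ has outcomes $z$ and $y+2h$.
Comparing it with $s(t)$ gives
$$pL_z(h_1)\le q\mu[y+2h,u(t)]\le qR_y(Ch)=o(h^\gamma),$$
which is impossible because $z$ is steep.

Suppose they are positive. Let $t=t^*-h$, $h_0=y-u(t)$ and $h_1=z-v(t)$. Then
$h_0+h_1=2h$, and $h_0/2h$ tends to some $\xi\in(0,1)$. Both stakes
$s(t^*)\pm h$ are legal at $1+t$. Comparing them with $s(t)$ gives
$$qL_y(h_0)+pL_z(h_1)\le\min\{qL_y(2h),\,pL_z(2h)\}.$$
Let $A$ and $B$ be the lower limits of $qL_y(h)/h^\gamma$ and
$pL_z(h)/h^\gamma$ as $h\downarrow0$. Both are positive and finite. Dividing
by $(2h)^\gamma$ and taking lower limits, we get
$A\xi^\gamma+B(1-\xi)^\gamma\le\min\{A,B\}$. This is false, because
$\gamma<1$.

\medskip\noindent{\it Case 2: $s(0+)=0$.}
We show that $1$ is flat, contrary to part 3 of Proposition \ref{prop3}.
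Write $R=R_1$ and $L=L_1$. The function $r(t)=s(t)-t$ is either nonpositive
or strictly increasing.

Suppose $r\le0$. Then $R(t)=pR(t+s(t))+qR(t-s(t))$. Fix a small $t_0$, and
choose $C>0$ so that $R<CU$ on $[t_0,2t_0]$. If $R-CU$ had a positive maximum
on $[0,2t_0]$, its largest maximizer $t$ would lie in $(0,t_0)$. Since $U$ is
excessive, $t+s(t)$ would also be a maximizer, which is absurd. So $R\le CU$
near $0$, and $1$ is flat.

Suppose $r$ is strictly increasing. The outcomes of the bet at $1+t$ are
$1-r(t)$ and $1+T(t)$, where $T(t)=2t+r(t)$. Fix a small $t_0<\theta$, define
$t_{i+1}=T^{-1}(t_i)<t_i/2$, and put $r_i=r(t_i)$. Then
$R(t_{i+1})=pR(t_i)-qL(r_{i+1})$, and consequently
\begin{equation}\label{sumL}
R(t_i)\le p^i,\qquad\sum_ip^{-i}L(r_i)<\infty.
\end{equation}
The stake $s(t_{i+1})$ is optimal at $1+t_{i+1}$ and legal at $2+t_{i+1}$, so
$$\Psi(1+t_{i+1})\ge p\Psi(1+t_i)+q\Psi(1-r_{i+1})\ge p\Psi(1+t_i)+qm.$$
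By part 3 of Proposition \ref{prop2}, $c=\Psi(1+t_0)-m$ is positive. Using
$\Psi(1)=m$ and (\ref{Rk}), we find
\begin{equation}\label{lowerR}
cp^i\le\Psi(1+t_i)-m=R_2(t_i)-\rho R(t_i)\le R(t_i)/p.
\end{equation}

Let $\Delta_i=r_i-r_{i+1}$. For $0<t\le t_{i+1}$, raising the stake at $1+t$
by $\Delta_i$ cannot be an improvement, so
$$p\mu[1+T(t),\,1+T(t)+\Delta_i]\le qL(r(t)+\Delta_i)\le qL(r_i).$$
Here $T(t)$ ranges over $(0,t_i]$. Covering $[1,1+t_i]$ by intervals of
length $\Delta_i$, we obtain $R(t_i)\le(1+t_i/\Delta_i)\rho L(r_i)$. By
(\ref{sumL}) and (\ref{lowerR}), the series $\sum\Delta_i/(t_i+\Delta_i)$
converges, and hence so does $\sum\Delta_i/t_i$. Therefore
$$\sum_i\frac{r_i}{t_i}=\sum_j\Delta_j\sum_{i\le j}\frac1{t_i}
\le2\sum_j\frac{\Delta_j}{t_j}<\infty.$$
Since $t_{i-1}=2t_i(1+r_i/2t_i)$, there is a $c'>0$ with $t_i\ge c'2^{-i}$
for all $i$. So $R(c'2^{-i})\le p^i$, and again $1$ is flat. This completes
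the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{timid}}

Fix $\eta\in(0,1)$. A stake of at least $\eta$ in the original units is also
at least $\eta$ in units of the limit. It therefore suffices to derive a
contradiction from the following assumption, which is in force throughout
this section.
\begin{quote}
(H) For every $a\in(2,3)$ and every $x\in(1,a-1)$, some stake $s\ge\eta$ is
optimal at $x$.
\end{quote}
We will arrange for two large stakes to be nearly tied at some fortune. Under
(H), the graph of $U$ near that fortune can then be computed in the limit
$a\downarrow2$, and its shape shows that a small bet does better than either.

Extend $\bar Q$ to a function $g$ on the real line by $g(h/2)=qg(h)$ for
$h>0$ and $g(h)=0$ for $h\le0$. Fix an integer $k$ with $\rho^k>9$, and put
$$\tau=1-2^{-k},\qquad e=2^{-k-3},\qquad d=\tau+e.$$
For $0\le t\le e$, define
$$\phi(t)=\min_{h\ge t}\,\big\{g(\max\{h,2h-\tau\})+g(d+2t-h)\big\}.$$

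\begin{Prop}\label{prop4}
Under (H), we have $\phi(2^{-i}e)\le(1-q^i)\phi(0)+q^i\phi(e)$ for every
integer $i\ge0$.
\end{Prop}

\subsection{The value function near $a-1$}

Let $a=2+\theta$ and $b=a-1$, and let $\theta\downarrow0$. Since
$Q((x-\theta)/2)\le U(x)\le Q(x/a)$ on $[\theta,a]$, the function $U$
converges uniformly to $Q(x/2)$. A subsequential limit $s\ge\eta$ of optimal
stakes at points of $[1,b]$ therefore satisfies
$$p=pQ\big(\tfrac{1+s}2\big)+qQ\big(\tfrac{1-s}2\big)
=p^2+pq\big(Q(s)+Q(1-s)\big),$$
which forces $s=1$. So (H) and Theorem \ref{bold} provide an optimal stake
$1-o(1)$, uniformly on $[1,b]$.

By (\ref{power}), (\ref{chord}) and $U(z)\le z/2$, we have
\begin{equation}\label{nearzero}
\mu[z-h,z]\le z^{1-\gamma}h^\gamma\qquad(0<h\le z\le2).
\end{equation}
Also $g(h/a)\le\bar U(h)\le g(h/2)$ for $h\le2$. Since $g$ is subadditive on
$[0,\infty)$ by (\ref{Qadd}), it follows that
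$\bar U(h)=qg(h)+o(h^\gamma)$, uniformly in $h\in(0,2]$.

\begin{Lemma}\label{shape}
As $\theta\downarrow0$ and $h\to0$, with $h$ of either sign,
$$U(b)-U(b-h)=pq\,g(\max\{h,2h-\theta\})+o(|h|^\gamma).$$
\end{Lemma}

\begin{proof}
We use part 1 of Proposition \ref{prop2}. For $h<0$, the left-hand side is
$-q\mu[\theta,\theta+2|h|]$, which is $o(|h|^\gamma)$ by (\ref{nearzero}).
For $h\ge\theta$, it is $p\bar U(2h-\theta)+qU(\theta)$, and
$U(\theta)\le h$. For $0<h<\theta$, it is the minimum over $\epsilon\ge0$ of
$$p\bar U(h+\epsilon)+q\big(U(\theta)-U(\theta-h+\epsilon)\big),$$
and the minimum is attained at some $\epsilon=o(1)$. For such $\epsilon$,
(\ref{nearzero}) shows that this expression is
$(1+o(1))p\bar U(h+\epsilon)$. So the minimum is $(1+o(1))p\bar U(h)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop4}}

For a large integer $j$, put
$$y=2^{-j}(a-2^{1-k}),\quad z=a-2^{-2j}(a-2^{1-j}b),\quad u=2^{2-4j},\quad
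N=p^{j+1}q^{2-j}.$$
Choose $\theta$ to solve the linear equation $z-y=2-du$. Then
$2^{j-1}\theta\to\tau$. All limits below are taken as $j\to\infty$.

Repeated use of part 1 of Proposition \ref{prop2} gives
\begin{align*}
U(y-h)&=p^j\big(1-q^{k-1}+q^{k-1}U(b-2^{j+k-1}h)\big)
&&\mbox{if }|h|\le2^{2-2j},\\
U(z-h)&=1-q^{2j}+q^{2j}p^{j-1}U(b-2^{3j-1}h)&&\mbox{if }|h|=O(u).
\end{align*}
In the second line, we double the distance to the goal $2j$ times and then
double the fortune $j-1$ times. The first step is valid because
$2^{1-j}b-2^{2j}h\ge\theta$ for large $j$. By Lemma \ref{shape}, uniformly in
the same ranges,
\begin{align}
q\big(U(y)-U(y-h)\big)&=N\big[g(\max\{h,2h-2^{1-j-k}\theta\})
+o(|h|^\gamma)\big],\label{lower}\\
p\big(U(z)-U(z-h)\big)&=N\big[g(\max\{h,2h-2^{1-3j}\theta\})
+o(|h|^\gamma)\big].\label{upper}
\end{align}
The same constant $N$ appears in both, while $2^{1-j-k}\theta/u\to\infty$ and
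$2^{1-3j}\theta/u\to\tau$.

Fix $t\in[0,e]$, and let $x_t=z-1-tu$, which lies in $(1,b)$ for large $j$. A
legal stake at $x_t$ has outcomes $z-h$ and $y+h-(d+2t)u$ for some $h\ge tu$.
Hence $pU(z)+qU(y)-U(x_t)$ is the minimum over such $h$ of
$$F(h)=pL_z(h)+q\big(U(y)-U(y+h-(d+2t)u)\big),$$
and the minimum is attained at some $h=o(1)$.

We show that this minimizer is $O(u)$. We have $F(h)\ge pL_z(h)-qR_y(h)$. In
what follows, $c>0$ does not depend on $j$. If $u\le h\le2^{2-2j}$, then
(\ref{chord}) and (\ref{upper}) give
$$L_z(h)\ge q(h/u)^\gamma L_z(u)\ge cNh^\gamma,$$
whereas $R_y(h)=o(Nh^\gamma)$ by (\ref{lower}). If $2^{2-2j}\le h=o(1)$, then
$a-z\le h/2$, so
$$L_z(h)\ge\bar U(h)-\bar U(h/2)=p\bar U(h)\ge ch^\gamma,$$
whereas $R_y(h)=o(h^\gamma)$ by (\ref{nearzero}). Since $N\le1$, in both
ranges $F(h)$ is at least a fixed positive multiple of $Nh^\gamma$. But
$F(tu)=O(Nu^\gamma)$, so the minimizer is $O(u)$, as claimed.

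As $u$ is a power of $2$, we have $g(uh)=u^\gamma g(h)$. It now follows from
(\ref{lower}) and (\ref{upper}) that
$$\frac{pU(z)+qU(y)-U(x_t)}{Nu^\gamma}\longrightarrow\phi(t).$$
For $t=2^{-i}e$, (\ref{chord}) gives $U(x_t)\ge(1-q^i)U(x_0)+q^iU(x_e)$.
Passing to the limit proves the proposition.

\subsection{Obtaining Theorem \ref{timid} from Proposition \ref{prop4}}

For $0\le v\le2^{-k}$, the functional equations for $Q$ and $\bar Q$ give
\begin{equation}\label{gtau}
g(\tau+v)=1-p^kQ(1-2^kv)=g(\tau)+\rho^{-k}g(v).
\end{equation}
Taking $h=0$ in the definition of $\phi$ shows that $\phi(0)\le g(d)$. Taking
$h=d+2e$, and using $g(6e)\le g(8e)\le8g(e)$, shows that
$$\phi(e)\le g(\tau+6e)\le g(d)+8\rho^{-k}g(e).$$
So, by Proposition \ref{prop4}, for $t=2^{-i}e$ we have
\begin{equation}\label{phiup}
\phi(t)\le g(d)+8\rho^{-k}g(t).
\end{equation}

On the other hand, $\phi(t)\ge\min_{h\ge t}G(h)$, where
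$G(h)=g(\max\{h,2h-\tau\})+g(d-h)$. For $t\le h\le e$, (\ref{gtau}) and
subadditivity give
$$G(h)=g(h)+g(\tau)+\rho^{-k}g(e-h)\ge g(d)+(1-\rho^{-k})g(t).$$
For $e\le h<d$, we have $G(h)>g(d)$ because (\ref{Qadd}) makes the
subadditivity strict. For $h\ge d$, we have $G(h)\ge g(2d-\tau)>g(d)$. By
continuity, the infimum of $G$ on $[e,\infty)$ exceeds $g(d)$. Therefore, for
all sufficiently small $t$,
$$\phi(t)\ge g(d)+(1-\rho^{-k})g(t).$$
Since $\rho^k>9$, this contradicts (\ref{phiup}). Thus (H) is false, and
Theorem \ref{timid} follows.

\end{document}
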